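\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\HU}{H^{\mathcal U}}
\newcommand{\HD}{H^{\mathcal D}}
\newcommand{\Mg}{M_{grav}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title{\textbf{Anomalous Flavor $\boldsymbol{U(1)_X}$\\ with the Smallest Possible Denominators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give two supersymmetric models of flavor with one anomalous $U(1)_X$, one flavon and no mass scales besides $\Mg$ and $m_{3/2}$. In the first, all $X$-charges are multiples of $1/2$ and $R$-parity is conserved. In the second, they are multiples of $1/6$ and proton hexality is conserved. Neither denominator can be lowered. Earlier models of this type with the same mixing patterns of the quarks and a Planck-induced seesaw have denominators of 30 or more. Both models generate the $\mu$-term, predict one massless neutrino, and cancel all anomalies at Ka\v{c}-Moody level three without an $X$-charged hidden sector. Their Green-Schwarz couplings are also correctly quantized, a condition that at least 49 of 50 earlier seesaw assignments fail for the same level and field content. They are the only solutions among 380 mass patterns. The cost is a wider spread of the order-one coefficients, for which we give an explicit set.
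\end{abstract}

\section{Introduction}

The mechanism of Froggatt and Nielsen (FN) \cite{fn} turns the hierarchies of the fermion masses into powers of one small number $\eps$. If the flavor symmetry is an anomalous $U(1)_X$ with Green-Schwarz (GS) cancellation \cite{gs}, then $\eps$ can be calculated \cite{dsw}, and it lies close to the Cabibbo angle. Early models are found in Refs.~\cite{ir,dps,nir}.

Dreiner, Murayama and Thormeier \cite{dmt} showed that the same $U(1)_X$ can also account for $R$-parity ($R_p$), the $\mu$-term and the seesaw scale. They left two problems open. \emph{1.)}~The $X$-charges are highly fractional: in units of the flavon charge, their two solutions with heavy right-handed neutrinos have the denominators 30 and 300. They suggested that less restrictive mass patterns might help. \emph{2.)}~The gravitational anomaly requires an unspecified $X$-charged hidden sector.

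Later work solved these problems in part. Ref.~\cite{hlmt} contains an assignment with half-integer charges, but it allows a $\mu$-term of order $\Mg$. The closest work is that of Dreiner, Luhn, Murayama and Thormeier \cite{dlmt}. They replaced $R_p$ by proton hexality ($P_6$) \cite{dlt} and found that three right-handed neutrinos can make the $X$-charged hidden sector unnecessary. Among their 48 assignments with heavy right-handed neutrinos the smallest denominator is 12, and it is 30 if $V_{us}\sim\eps$. They also list an assignment with denominator 6, but two of its right-handed neutrinos weigh a few keV at most, see Section~\ref{comp}. Variants with baryon triality and with a gauged $R$-symmetry are treated in Refs.~\cite{b3,z4}.

Here we take up the suggestion of Ref.~\cite{dmt} and construct two models, called R and P, with these properties:
\begin{itemize}
\item Model~R conserves $R_p$ and has denominator 2. Model~P conserves $P_6$ and has denominator 6. Both values are optimal.
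\item The only $X$-charged superfields are those of the minimal supersymmetric standard model (MSSM), the flavon and three singlet neutrinos. Two singlets would not suffice.
\item All six anomaly conditions hold. In addition, the GS term respects the periodicity of the axion without further fractionally charged states. To our knowledge this has not been imposed on such models before.
\item The $\mu$-term, the quark and lepton mixing patterns and the neutrino mass scale are the preferred ones of Ref.~\cite{dmt}.
\item Holomorphy removes the Yukawa couplings of one singlet, so the lightest neutrino is massless.
\end{itemize}
We prefer Model~P, because Model~R needs heavy squarks to be safe from proton decay.

Section~\ref{frame} fixes the framework and Section~\ref{resid} bounds the denominators. Section~\ref{anom} states the anomaly conditions. In Section~\ref{quarks} we solve them and obtain the MSSM charges of Table~\ref{charges}. Sections~\ref{vev} and \ref{prot} deal with the size of the couplings and with the proton, and Section~\ref{neut} determines the singlet charges. Section~\ref{comp} applies the same tests to the earlier models, and Section~\ref{sum} concludes. Appendix~\ref{appint} derives the quantization condition, and Appendix~\ref{appfit} contains the explicit coefficients. Each section opens with its result.

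\section{\label{frame}The Froggatt-Nielsen Setting}

This section lists our assumptions, which are taken from Ref.~\cite{dmt}.

The flavon $A$ has $X_A=-1$, and $\eps=\langle A\rangle/\Mg$ with $\Mg=2.4\times10^{18}$~GeV. A superpotential operator of total charge $X$ has a coefficient $g\,\eps^{X}$ if $X$ is a non-negative integer, and is absent otherwise. A K\"ahler operator has a coefficient $h\,\eps^{|X|}$ if $X$ is an integer. A holomorphic operator of negative integer charge is therefore generated only by the Giudice-Masiero (GM) mechanism \cite{gm}, at the cost of a factor $m_{3/2}/\Mg$. A coefficient counts as $\mathcal O(1)$ if
\begin{equation}\label{window}
10^{-1/2}\leq |g|,\,|h|\leq 10^{1/2}.
\end{equation}
We assume that the dilaton is stabilized, that $A$ is the only $X$-charged field with a large vacuum expectation value (VEV), and that supersymmetry is broken in an $X$-neutral sector without excessive flavor violation. The singlet neutrinos $\ov{N^I}$ are given positive charges, so that they cannot cancel the Fayet-Iliopoulos term in place of $A$.

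We parameterize the charges by
\begin{equation}\label{par1}
\begin{aligned}
u_i&=X_{Q^i}+X_{\HU}+X_{\ov{U^i}}, &\qquad \chi_i&=X_{Q^i}-X_{Q^3},\\
d_i&=X_{Q^i}+X_{\HD}+X_{\ov{D^i}}, & \ell_i&=X_{L^i}+X_{\HU}\equiv a_i-\tfrac52,\\
e_i&=X_{L^i}+X_{\HD}+X_{\ov{E^i}}, &&
\end{aligned}
\end{equation}
with integers $u_i,d_i,e_i,\chi_i,a_i$. We write $n_u=\sum_iu_i$, and likewise $n_d$ and $n_e$. Throughout,
\begin{equation}\label{mu}
X_{\HU}+X_{\HD}=-1 .
\end{equation}
The hypercharge is normalized to $Y_L=-1/2$.

\section{\label{resid}The Residual Symmetry}

In this section we note that $R_p$ needs a denominator of at least 2 and $P_6$ one of at least 6, and we give a congruence which guarantees these symmetries.

Let $b$ be the common denominator of the $X$-charges, so that $q=bX$ is an integer for every field, and hence for every operator. If $R_p$ is the remnant of $U(1)_X$, then $L\HU$ has a non-integer charge while its square has an integer charge \cite{dmt}. Thus $b$ is even. If the remnant is $P_6$, then in addition $QQQL$ has a non-integer charge while its cube has an integer charge. Thus $b$ is a multiple of 6.

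Conversely, suppose that every field obeys
\begin{equation}\label{cong}
q\equiv 2Y+5B+3L \pmod b ,
\end{equation}
where $B$ and $L$ are baryon and lepton number. The right-hand side equals
\begin{equation}\label{cong2}
2,\,-3,\,-1,\,2,\,-1,\,-3,\,-1,\,1,\,0\quad\mbox{for}\quad
Q,\,\ov U,\,\ov D,\,L,\,\ov E,\,\ov N,\,\HD,\,\HU,\,A .
\end{equation}
An operator which is invariant under the standard model gauge group has $Y=0$ and integer $B$. Its $X$-charge is then an integer if and only if $b$ divides $5B+3L$. For $b=2$ this says that $B+L$ is even, which is $R_p$. For $b=6$ it says that $B+L$ is even and that $B$ is a multiple of three, which is $P_6$. This holds for operators of any dimension.

\section{\label{anom}Anomalies}

In this section we reduce the anomaly conditions to Eqs.~(\ref{lin},\,\ref{hh},\,\ref{XQ},\,\ref{sumrule}) and add the quantization condition, Eq.~(\ref{integral}).

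\subsection{The Green-Schwarz Conditions}

The conditions are \cite{dmt}
\begin{equation}\label{gs}
\frac{\A_{CCX}}{k}=\frac{\A_{WWX}}{k}=\frac{\A_{YYX}}{5k/3}
=\frac{\A_{XXX}}{3k_X}=\frac{\A_{GGX}}{24},\qquad \A_{YXX}=0,
\end{equation}
where the positive integer $k$ is the common level of $SU(3)_C$ and $SU(2)_W$, and $k_X>0$. Let Tr run over all left-chiral superfields, including color and isospin. Then $\A_{YYX}={\rm Tr}\,Y^2X$, $\A_{YXX}={\rm Tr}\,YX^2$, $\A_{XXX}={\rm Tr}\,X^3$, $\A_{GGX}={\rm Tr}\,X$, and
\begin{align}
2\A_{CCX}&=\sum_i(2X_{Q^i}+X_{\ov{U^i}}+X_{\ov{D^i}})=n_u+n_d+3\equiv n,\\
2\A_{WWX}&=\sum_i(3X_{Q^i}+X_{L^i})-1 .
\end{align}
One has the well-known identity $\A_{YYX}+\A_{WWX}-\frac83\A_{CCX}=n_e-n_d-1$ \cite{ir,dps,nir}. The first two equalities in Eq.~(\ref{gs}) are therefore equivalent to $2\A_{WWX}=n$ together with
\begin{equation}\label{lin}
n_e=n_d+1 .
\end{equation}

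Adding a multiple of $Y$ to $X$ changes neither the charge of an invariant operator nor the anomalies linear in $X$, see e.g.\ Ref.~\cite{dps}. We use $X'=X-6X_{Q^3}Y$ and abbreviate $h_0=X'_{\HD}$. Then $X'_{\HU}=-1-h_0$ and
\begin{equation}\label{prime}
\begin{gathered}
X'_{Q^i}=\chi_i,\qquad X'_{\ov{U^i}}=u_i-\chi_i+1+h_0,\qquad X'_{\ov{D^i}}=d_i-\chi_i-h_0,\\
X'_{L^i}=a_i-\tfrac32+h_0,\qquad X'_{\ov{E^i}}=e_i-a_i+\tfrac32-2h_0 .
\end{gathered}
\end{equation}
The condition $2\A_{WWX}=n$ becomes
\begin{equation}\label{hh}
3h_0=n+\tfrac{11}{2}-\sum_i(a_i+3\chi_i).
\end{equation}
Next consider
\begin{equation}
S\equiv{\rm Tr}\,YX'^2=\sum_i\big(X'^2_{Q^i}-2X'^2_{\ov{U^i}}+X'^2_{\ov{D^i}}-X'^2_{L^i}+X'^2_{\ov{E^i}}\big)+X'^2_{\HU}-X'^2_{\HD}.
\end{equation}
The terms containing $h_0$ add up to
$h_0\,[6h_0-4n_u-2n_d-4n_e-19+\sum_i(2a_i+6\chi_i)]$.
With Eqs.~(\ref{lin},\,\ref{hh}) the bracket is $-2(n+n_d)$, so
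\begin{equation}\label{S}
S=\sum_i\Big[\chi_i^2-2(u_i-\chi_i+1)^2+(d_i-\chi_i)^2+e_i(e_i-2a_i+3)\Big]+1-2h_0(n+n_d).
\end{equation}
Since ${\rm Tr}\,Y^3=0$ and $\A_{YYX}=5n/6$, we have $\A_{YXX}=S+10nX_{Q^3}$. This vanishes for
\begin{equation}\label{XQ}
X_{Q^3}=-\frac{S}{10\,n}.
\end{equation}
By Eq.~(\ref{hh}) all $X'$ are multiples of $1/6$. \emph{The large denominators of the earlier models thus come from Eq.~(\ref{XQ}) alone.}

Finally, ${\rm Tr}\,X=3n+n_e+\sum_i\ell_i+\sum_IX_{\ov{N^I}}$ if there is no $X$-charged hidden sector. The gravitational condition then reads
\begin{equation}\label{sumrule}
\sum_IX_{\ov{N^I}}=\frac{12\,n}{k}-3n-n_e-\sum_i\ell_i .
\end{equation}
This way of fixing the singlet charges is due to Refs.~\cite{dmt,dlmt}.

\subsection{Quantization of the Green-Schwarz Term}

The cubic anomaly is usually regarded as nothing but the definition of $k_X$. However, the GS axion is periodic, so its couplings are quantized. Take $b=2$ for $R_p$ and $b=6$ for $P_6$, and choose $\alpha$ such that $q=b(X+\alpha Y)$ is an integer for all fields. We call a model \emph{integral} if
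\begin{equation}\label{integral}
\delta=\frac{{\rm Tr}\,q}{12},\qquad
\kappa_{XY}=\frac{{\rm Tr}\,Yq^2}{2\delta},\qquad
\kappa_{XX}=\frac{{\rm Tr}\,q^3}{3\delta}\qquad\mbox{are all integers.}
\end{equation}
Here $\delta$ is the charge of the axion. Appendix~\ref{appint} shows that Eq.~(\ref{integral}) is necessary and sufficient for the axion to have an integer charge and a $2\pi$-periodic coupling, when the allowed charges are those generated by the listed fields. In particular, integrality does not depend on the choice of $\alpha$.

A model which is not integral need not be inconsistent. It can be repaired by postulating heavy states with a finer charge lattice, as is familiar from discrete anomalies \cite{irdisc,bd}. We impose Eq.~(\ref{integral}) in order to do without such states.

\section{\label{quarks}Quarks and Charged Leptons}

In this section we vary the mass exponents of Ref.~\cite{dmt} by single units. Among the resulting 380 patterns, exactly two charge assignments have a denominator dividing 6.

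We keep the preferred mixing patterns and the neutrino mass scale of Ref.~\cite{dmt},
\begin{equation}\label{keep}
\chi=(3,2,0),\qquad a=(1,0,0).
\end{equation}
Thus $V_{us}\sim\eps$, $V_{cb}\sim\eps^2$, $V_{ub}\sim\eps^3$, $U_{\mu3}\sim1$ and $U_{e3}\sim\eps$. For the masses we allow
\begin{equation}\label{class}
\begin{aligned}
u&=(8,4,0),\ (8,3,0),\ (7,4,0),\ (9,4,0)\ \mbox{or}\ (8,5,0),\\
d&=(4+x+s_1,\ 2+x+s_2,\ x+s_3),\\
e&=(5+x+r_1,\ 2+x+r_2,\ x+r_3),
\end{aligned}
\end{equation}
with $x=0,1,2,3$ and $s_i,r_i\in\{0,1\}$. The patterns of Ref.~\cite{dmt} have $u=(8,4,0)$ and $s_i=r_i=0$. Eq.~(\ref{lin}) demands $\sum_is_i=\sum_ir_i\equiv j$. We take $j=0,1,2$, since $j=3$ merely raises $x$. This gives $5\cdot4\cdot(1+9+9)=380$ patterns.

Define $\Delta=30nX_{Q^3}=-3S$. Eq.~(\ref{hh}) now gives $3h_0=n-\frac{21}{2}$, and Eq.~(\ref{S}) becomes
\begin{equation}\label{Delta}
\Delta=(2n-21)(n+n_d)-9n_d+6(u_1-2)^2+6(u_2-1)^2-42-3\Phi ,
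\end{equation}
where
\begin{align}
\Phi&=\sum_i\big[(d_i-\chi_i)^2+(e_i-a_i)^2\big]\nonumber\\
&=21+14x+6x^2+4jx+\big[3s_1+s_2+s_3+9r_1+5r_2+r_3\big].\label{Phi}
\end{align}
The last bracket is $0$ for $j=0$. It takes the values $2,4,\dots,12$ for $j=1$, and $8,10,\dots,18$ for $j=2$. As a check, $u=(8,4,0)$ and $j=0$ give $X_{Q^3}=22/15$ for $x=2$ and $499/300$ for $x=3$, in agreement with Ref.~\cite{dmt}.

Suppose that all charges are multiples of $1/6$. Then $5n$ divides $\Delta$. Since $\Phi$ is odd, Eq.~(\ref{Delta}) gives $\Delta\equiv n+1 \pmod 2$. An even $n$ is therefore impossible, and for odd $n$ we need
\begin{equation}\label{div}
\Delta\equiv0\pmod{10n}.
\end{equation}
For given $u$ and $n$, the number $n_d=6+3x+j$ fixes $x$ and $j$. Table~\ref{scan} therefore covers all cases with odd $n$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$ & $u=(8,4,0)$ & $(8,3,0)$ & $(7,4,0)$ & $(9,4,0)$ & $(8,5,0)$\\ \hline
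21 & 678 & \textbf{624--654} & 588--618 & & \\
23 & 814--844 & 794 & 758 & 894--924 & 858--888\\
25 & \textbf{982--1012} & 942--972 & 906--936 & 1088 & 1052\\
27 & 1188 & 1122--1152 & 1086--1116 & 1260--1290 & 1224--1254\\
29 & 1372--1402 & 1340 & 1304 & 1464--1494 & 1428--1458\\
31 & 1588--1618 & 1536--1566 & 1500--1530 & 1706 & 1670\\
33 & & & & 1926--1956 & 1890--1920\\ \hline
\end{tabular}
\caption{\label{scan}The values of $\Delta$ for odd $n$. Each range runs in steps of 6. Only the two bold entries contain a multiple of $10n$.}
\end{table}

The multiples of $10n$ which lie between the end points of an entry are 630, 920, 1000, 1450 and 1550. The steps of 6 miss 920, 1450 and 1550. Two solutions remain:
\begin{itemize}
\item $n=21$, $\Delta=630$, $u=(8,3,0)$. Here $x=0$, $j=1$, and the bracket in Eq.~(\ref{Phi}) equals 10. This forces $r_1=1$ and $s_1=0$.
\item $n=25$, $\Delta=1000$, $u=(8,4,0)$. Here $x=1$, $j=1$, and the bracket equals 6. This forces $r_2=1$ and $s_1=0$.
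\end{itemize}
In both cases the choices $s_2=1$ and $s_3=1$ differ only by exchanging the labels of $\ov{D^2}$ and $\ov{D^3}$. We find $X_{Q^3}=1$, $h_0=\frac72$ for the first solution (Model~R) and $X_{Q^3}=\frac43$, $h_0=\frac{29}{6}$ for the second (Model~P). Eq.~(\ref{prime}) then yields the MSSM charges in Table~\ref{charges}. None exceeds $11/2$ in absolute value.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
 & Model R: $q=2X$ & Model P: $q=6X$\\ \hline
$Q^i$ & $8,\ 6,\ 2$ & $26,\ 20,\ 8$\\
$\ov{U^i}$ & $11,\ 3,\ 1$ & $33,\ 15,\ 3$\\
$\ov{D^i}$ & $-1,\ -1,\ -3$ & $-1,\ -1,\ -7$\\
$L^i$ & $0,\ -2,\ -2$ & $2,\ -4,\ -4$\\
$\ov{E^i}$ & $11,\ 5,\ 1$ & $29,\ 23,\ 5$\\
$\HD,\ \HU$ & $1,\ -3$ & $5,\ -11$\\
$A$ & $-2$ & $-6$\\ \hline
$\ov{N^I}$ & $25,\ 13,\ 1$ & $75,\ 45,\ 3$\\ \hline
\end{tabular}
\caption{\label{charges}The complete $X$-charged spectrum of the two models. The last line is derived in Section~\ref{neut}.}
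\end{table}

Both columns agree with Eq.~(\ref{cong2}) modulo $b$. \emph{So Model~R conserves $R_p$, Model~P conserves $P_6$, and both attain the bounds of Section~\ref{resid}.} The powers of $\eps$ in the Yukawa matrices $G^{(U)},G^{(D)},G^{(E)}$ are
\begin{align}
\mbox{R:}\quad&
\begin{pmatrix}8&4&3\\7&3&2\\5&1&0\end{pmatrix},\quad
\begin{pmatrix}4&4&3\\3&3&2\\1&1&0\end{pmatrix},\quad
\begin{pmatrix}6&3&1\\5&2&0\\5&2&0\end{pmatrix},\\
\mbox{P:}\quad&
\begin{pmatrix}8&5&3\\7&4&2\\5&2&0\end{pmatrix},\quad
\begin{pmatrix}5&5&4\\4&4&3\\2&2&1\end{pmatrix},\quad
\begin{pmatrix}6&5&2\\5&4&1\\5&4&1\end{pmatrix}.
\end{align}
No entry is negative, so these matrices have no holomorphic zeros.

\section{\label{vev}The Flavon VEV and the Size of the Couplings}

In this section we calculate $\eps$ and compare the two models with the data. Both can be fitted within Eq.~(\ref{window}), though with a larger spread than the patterns of Ref.~\cite{dmt}.

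The Fayet-Iliopoulos term gives $\eps^2=g_s^2\A_{GGX}/(192\pi^2)$, with $g_s^2=k\,g_C^2/2$ \cite{dsw,dmt}. Inserting $\A_{GGX}=12n/k$ and $g_C=0.72$,
\begin{equation}
\eps=\frac{g_C\sqrt n}{4\pi\sqrt2}=0.186\ \ \mbox{(R)},\qquad 0.203\ \ \mbox{(P)}.
\end{equation}
Table~\ref{reduced} shows each measured quantity divided by its predicted power of $\eps$. The input is the set of unification-scale values in Table~2 of Ref.~\cite{rs}, without threshold corrections. In the recent update \cite{ahs} the ratios $y_e/y_d$, $y_\mu/y_s$ and $y_\tau/y_b$ differ from these by less than five percent.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|ccc|ccc|ccc|ccc|}\hline
 & $\tan\beta$ & $y_u$&$y_c$&$y_t$&$y_d$&$y_s$&$y_b$&$y_e$&$y_\mu$&$y_\tau$&$V_{us}$&$V_{cb}$&$|V_{ub}|$\\ \hline
R&50&2.24&0.18&0.51&0.25&0.93&0.37&2.99&0.74&0.51&1.22&1.08&0.53\\
P&10&1.14&0.71&0.48&0.14&0.58&0.25&0.29&2.45&0.35&1.12&0.97&0.44\\ \hline
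\end{tabular}
\caption{\label{reduced}Yukawa eigenvalues and quark mixings, each divided by its predicted power of $\eps$.}
\end{table}

The entries lie between 0.14 and 3.0. For the $x=2$ pattern of Ref.~\cite{dmt} at $\tan\beta=10$ they would lie between about 0.4 and 2.1, so the simpler charges do have a price. In Model~R, $m_e/m_\tau$ is six times larger than $\eps^6$. In Model~P, $m_\mu/m_\tau$ is seven times larger than $\eps^3$. Eq.~(\ref{window}), however, refers to the coefficients in the Lagrangian and not to the eigenvalues. In Appendix~\ref{appfit} we reproduce all quark and lepton masses and mixings with coefficients whose moduli lie between 0.37 and 3.

\section{\label{prot}$\boldsymbol\mu$-Term and Proton Stability}

In this section we find that both models have a natural $\mu$-term, and that in Model~P the proton is stable to all orders of the operator expansion.

By Eq.~(\ref{mu}), $\HD\HU$ is absent from the superpotential. The GM mechanism gives $\mu\sim\eps\,m_{3/2}$, as in Refs.~\cite{nir,dmt}.

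In Model~P baryon number can change only by multiples of three, which excludes proton decay and neutron oscillations. Beyond perturbation theory one must include the axion. We shall find $k=3$ and $\delta=50$. Since $\delta$ is even, $R_p$ is exact. Gauge instantons carry the charge $k\delta=150$, so they respect all of $P_6$. A stringy instanton of charge $\delta$ could break $P_6$ to $R_p$, but with a factor $\exp[-8\pi^2/(3g_C^2)]\approx10^{-22}$. This is far below the bounds of order $10^{-8}$ on the coefficient of $QQQL/\Mg$ \cite{dmt}.

In Model~R we shall find $\delta=14$, so $R_p$ is again exact. But $Q^1Q^1Q^2L^3$ is allowed, with the coefficient $\eps^{10}$. The rough estimate of Ref.~\cite{hlmt} gives a lifetime of $10^{17}\eps^{-20}\approx4\times10^{31}$ years for TeV superpartners, and the lifetime grows with the square of their mass. The limit of $5.9\times10^{33}$ years on $p\to K^+\bar\nu$ \cite{sk} then calls for masses above about 10~TeV. At $\tan\beta=50$ the operator $\ov U\,\ov U\,\ov D\,\ov E$ can raise this further. This is only an estimate, and we have not checked such a spectrum against the Higgs mass.

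\section{\label{neut}The Neutrino Sector}

In this section we show that at least three singlets are needed, and that three singlets require $k=3$. Integrality and a vanishing neutrino mass then leave two sets of singlet charges per model, one of which is disfavored by cosmology.

\subsection{The Number of Singlets and the Level}

The $X_{\ov{N^I}}$ are half-odd-integers, because the $\ell_i$ are. Let $\nu_I=2X_{\ov{N^I}}$, with $\nu_1\geq\nu_2\geq\dots>0$. Eq.~(\ref{sumrule}) becomes
\begin{equation}\label{nusum}
\sum_I\nu_I=\frac{504}{k}-129\ \ \mbox{(R)},\qquad \sum_I\nu_I=\frac{600}{k}-159\ \ \mbox{(P)}.
\end{equation}
For $k\geq4$ the right-hand sides are negative. For $k\leq3$ they are odd, so the number of singlets is odd. One singlet gives only one massive neutrino, hence three is the minimum.

The Majorana masses are of order $\Mg\,\eps^{\nu_I}$. With three singlets and $k\leq2$ one has $\nu_1\geq41$. This gives a Majorana mass below 1~eV instead of a heavy singlet. We are left with
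\begin{equation}
k=3,\qquad \sum_I\nu_I=39,\ \ \delta=14\ \ \mbox{(R)},\qquad \sum_I\nu_I=41,\ \ \delta=50\ \ \mbox{(P)}.
\end{equation}

\subsection{Charges and Masses}

We can use $\alpha=0$ in Eq.~(\ref{integral}), so $\kappa_{XY}=0$. The contributions of $Q$, $\ov U$, $\ov D$, $L$, $\ov E$, the Higgs fields and $A$ to ${\rm Tr}\,q^3$ are
\begin{align}
\mbox{R:}\quad&4416+4077-87-32+1457-52-8=9771,\\
\mbox{P:}\quad&156528+118017-1035-240+36681-2412-216=307323 .
\end{align}
Hence $\kappa_{XX}=(9771+\sum_I\nu_I^3)/42$ in Model~R, and $\kappa_{XX}=(307323+27\sum_I\nu_I^3)/150$ in Model~P. Divisibility by 6 is automatic, since $q^3\equiv q\pmod 6$. The models are therefore integral if and only if
\begin{equation}\label{cubes}
\sum_I\nu_I^3\equiv1\pmod 7\ \ \mbox{(R)},\qquad \sum_I\nu_I^3\equiv1\pmod{25}\ \ \mbox{(P)}.
\end{equation}

Now $\ell=(-\frac32,-\frac52,-\frac52)$, so holomorphy forbids all operators $L^i\HU L^j\HU$. A singlet with $\nu_I\geq5$ couples to all three $L^i\HU$, one with $\nu_I=3$ only to $L^1\HU$, and one with $\nu_I=1$ to none. For generic coefficients, the Dirac matrix thus has rank below three exactly if $\nu_3=1$ or $\nu_2=\nu_3=3$. The latter choice, $\nu=(33,3,3)$ or $(35,3,3)$, violates Eq.~(\ref{cubes}).

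For $\nu_3=1$, one combination of the $L^i$ has no neutrino mass term at all. Canonical normalization does not change the rank. \emph{So the lightest neutrino is massless}, up to loops and terms suppressed by $m_{3/2}/\Mg$. The third singlet has the mass $\eps\Mg$, and below this scale one recovers the seesaw with two right-handed neutrinos of Refs.~\cite{fgy,dmt}.

It remains to solve Eq.~(\ref{cubes}) for $\nu_3=1$.
\begin{itemize}
\item Model~R: put $\nu_{1,2}=19\pm w$, with $w$ even and $0\leq w\leq18$. We need $13718+114w^2\equiv5+2w^2\equiv0\pmod7$, so $w=6$ or $8$.
\item Model~P: put $\nu_{1,2}=20\pm w$, with $w$ odd and $0<w\leq19$. We need $16000+120w^2\equiv0\pmod{25}$, so $w=5$ or $15$.
\end{itemize}
The larger values of $w$ give a singlet of about 40~MeV and 1~keV, respectively. Both lie in the range from 1~eV to 100~MeV which standard cosmology disfavors \cite{hkl}. The smaller values give the last line of Table~\ref{charges}, with the singlet masses
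\begin{equation}
\begin{aligned}
\mbox{R:}\quad&1~{\rm GeV},&&7\times10^8~{\rm GeV},&&4\times10^{17}~{\rm GeV},\\
\mbox{P:}\quad&11~{\rm GeV},&&1\times10^8~{\rm GeV},&&5\times10^{17}~{\rm GeV},
\end{aligned}
\end{equation}
up to $\mathcal O(1)$ factors. The Dirac masses of the lightest singlet are at most of order $\eps^{10}\langle\HU\rangle\sim10$~keV, so the seesaw formula applies. The singlet charges drop out of it, and the light neutrinos have the mass matrix
\begin{equation}\label{m0}
m_0\begin{pmatrix}\eps^2&\eps&\eps\\ \eps&1&1\\ \eps&1&1\end{pmatrix},\qquad
m_0=\frac{\langle\HU\rangle^2}{\eps^5\Mg}=0.057~{\rm eV}\ \mbox{(R)},\quad0.037~{\rm eV}\ \mbox{(P)},
\end{equation}
with $\mathcal O(1)$ coefficients such that the rank is two. This is to be compared with $m_3=0.050$~eV.

If one gives up the massless neutrino, all singlets can be much heavier. For example, $\nu=(15,13,11)$ in Model~R and $\nu=(21,13,7)$ in Model~P also solve Eq.~(\ref{cubes}).

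Table~\ref{check} verifies all anomaly conditions directly from Table~\ref{charges}. The level $k_X=2\kappa_{XX}/b^2$ is positive, and $g_X=g_C\sqrt{3/k_X}\approx0.07$ in both models. Even the largest charge has $g_XX<0.9$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
 & Model R & Model P\\ \hline
$2b\A_{CCX}$ & $32+15-5=42$ & $108+51-9=150$\\
$2b\A_{WWX}$ & $48-4-2=42$ & $162-6-6=150$\\
$6\,{\rm Tr}\,Y^2q$ & $16{+}120{-}10{-}12{+}102{-}6=5\cdot42$ & $54{+}408{-}18{-}18{+}342{-}18=5\cdot150$\\
${\rm Tr}\,Yq^2$ & $104{-}262{+}11{-}8{+}147{+}8=0$ & $1140{-}2646{+}51{-}36{+}1395{+}96=0$\\
${\rm Tr}\,q$ & $129+39=4\cdot42$ & $477+123=4\cdot150$\\
${\rm Tr}\,q^3$ & $9771+17823=657\cdot42$ & $307323+513027=5469\cdot150$\\ \hline
$\delta,\ \kappa_{XY},\ \kappa_{XX}$ & $14,\ 0,\ 657$ & $50,\ 0,\ 5469$\\ \hline
\end{tabular}
\caption{\label{check}The anomaly coefficients. Eq.~(\ref{gs}) holds with $k=3$, and so does Eq.~(\ref{integral}).}
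\end{table}

\section{\label{comp}Comparison with Earlier Charge Assignments}

In this section we test the 48 heavy-seesaw assignments of Ref.~\cite{dlmt} and the two of Ref.~\cite{dmt}, each with three singlets and $k=3$. At most one of them can be integral. We also show that the level-two solutions of Ref.~\cite{dlmt} contain very light singlets.

\subsection{Heavy Right-Handed Neutrinos}

All 50 assignments have $u=(8,4,0)$ and $s_i=r_i=0$ in Eq.~(\ref{class}), and $\chi=(3+y,2,0)$. Those of Ref.~\cite{dmt} have $b=2$, $x=2,3$, $y=0$ and $a=(1,0,0)$. Those of Ref.~\cite{dlmt} (its Table~3) have $b=6$, $x=0,\dots,3$, $y=-1,0,1$ and
\begin{equation}
a=(-1,-1,-1),\ (0,0,0),\ (1,1,0)\ \mbox{or}\ (2,1,0).
\end{equation}
Eq.~(\ref{S}) gives
\begin{align}
S={}&-234-75x-6x^2+(82+10x)y\nonumber\\
&+(8+2x)a_1+(14+2x)a_2+(18+2x)a_3\nonumber\\
\equiv{}&-3+12y-6a_1+4a_3\pmod{7+x}.\label{Smod}
\end{align}
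With $q=bX'$ one has $\delta=b(7+x)$ and $\kappa_{XY}=bS/(14+2x)$. So $7+x$ must divide $3S$.

\emph{1.)} For $x=1,3$ this is impossible, because $S$ is odd.

\emph{2.)} For $x=0$ and the four choices of $a$, the residue in Eq.~(\ref{Smod}) is $12y-1$, $12y-3$, $12y-9$ or $12y-15$. It is a multiple of 7 only for $y=-1$, $a=(1,1,0)$. This is the one possible exception. It has denominator 30 and $V_{us}\sim1$.

\emph{3.)} For $x=2$ and $b=6$ we need $a_3=0$. Write Eq.~(\ref{prime}) as $X'=X^0+h_0W$, and put $\sigma=\sum_ia_i$ and $t=3h_0=\frac{35}{2}-\sigma-3y$. The $X^0$ and $t$ have denominator at most 2, so they can be reduced modulo 3. One finds
\begin{equation}
\begin{gathered}
{\rm Tr}\,W=0,\qquad {\rm Tr}\,W^3=-18,\qquad{\rm Tr}\,W^2X^0=2t+75,\\
{\rm Tr}\,W(X^0)^2\equiv1+\sigma,\qquad t\equiv1-\sigma\pmod 3 .
\end{gathered}
\end{equation}
Moreover ${\rm Tr}\,(X^0)^3\equiv{\rm Tr}\,X^0=108\equiv0$, whatever the individual singlet charges are. Therefore
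\begin{equation}
{\rm Tr}\,X'^3={\rm Tr}\,(X^0)^3+t\,{\rm Tr}\,W(X^0)^2+25t^2\equiv2(1-\sigma)\pmod3 .
\end{equation}
This is non-zero for $\sigma=0,2,3$. Hence $\kappa_{XX}=\frac43{\rm Tr}\,X'^3$ is not an integer.

\emph{4.)} For $x=2$ and $b=2$, the charges $q=2(X+Y/5)$ of the model of Ref.~\cite{dmt} are
\begin{equation}
\begin{gathered}
Q:(9,7,3),\quad\ov U:(11,5,1),\quad\ov D,\,L:(1,-1,-1),\\
\ov E:(11,7,3),\quad\HD:2,\quad\HU:-4 .
\end{gathered}
\end{equation}
They give $\delta=18$, $\kappa_{XY}=1$, $\sum_I\nu_I=41$ and $\kappa_{XX}=(12541+\sum_I\nu_I^3)/54$. One would need $\sum_I\nu_I^3\equiv5\pmod9$. Since every cube is $0$ or $\pm1$ modulo 9, three singlets cannot achieve this.

The last model can be made integral with five singlets: $\nu=(11,11,11,5,3)$ gives $\kappa_{XX}=309$. This keeps the mass patterns of Ref.~\cite{dmt} for the charged fermions, but it loses the massless neutrino.

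\subsection{Light Right-Handed Neutrinos}

The assignment with denominator 6 in Ref.~\cite{dlmt} belongs to a different class, with $k=2$ and singlet masses from the GM mechanism. There $X_{\ov{N^2}}=X_{\ov{N^3}}\equiv-\nu/2$, $X_{\ov{N^1}}\leq-\frac12$ and $\sum_i\ell_i\leq3\ell_3+3$. The largest mass of the active neutrinos is of order $\eps^{2\ell_3-2\nu}\langle\HU\rangle^2/m_{3/2}$. For the ranges used there, $\eps\leq0.222$ and $0.1~{\rm TeV}\leq m_{3/2}\leq1~{\rm TeV}$, a mass of at least 0.05~eV requires $2\ell_3-2\nu\leq19$. Eq.~(\ref{sumrule}) now gives
\begin{equation}
56+6x=\sum_i\ell_i+\sum_IX_{\ov{N^I}}\leq3\ell_3+\tfrac52-\nu\leq31+2\nu ,
\end{equation}
so $\nu\geq13$. The two singlets which generate the observed neutrino masses then weigh $m_{3/2}\,\eps^{\nu}\lesssim3$~keV. Such states thermalize in the early universe, in conflict with standard cosmology \cite{hkl}.

\section{\label{sum}Summary and Outlook}

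Highly fractional charges are not a necessary feature of models in which one anomalous $U(1)_X$ explains flavor, $R$-parity, the $\mu$-term and the seesaw scale. The two assignments of Table~\ref{charges} have the smallest denominators which their residual symmetries permit. They need no $X$-charged hidden sector, their GS terms are correctly quantized, and they predict a massless neutrino. Model~P also forbids proton decay by operators of any dimension.

These results have limits. Uniqueness holds within Eqs.~(\ref{mu},\,\ref{keep},\,\ref{class}) and not beyond. Appendix~\ref{appfit} shows that suitable $\mathcal O(1)$ coefficients exist, but not that they are typical. The assumptions of Section~\ref{frame} on the vacuum and on supersymmetry breaking remain assumptions. Finally, Eq.~(\ref{integral}) is a condition of the four-dimensional theory. We have not constructed a level-three string vacuum, which would have to satisfy further conditions.

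The singlet masses are now fixed up to $\mathcal O(1)$ factors. A natural next step is to find out whether they allow for leptogenesis.

\appendix
\section{\label{appint}Integrality of the Green-Schwarz Term}

We use the standard argument for quantized axion couplings, see Ref.~\cite{quant} for the standard model. The subgroup $\Z_6$ of the standard model gauge group acts trivially on all fields, so the gauge group is $S(U(3)\times U(2))\times U(1)$, with $q$ the charge under the last factor. A gauge background consists of bundles $V_3$ and $V_2$ with $c_1(V_2)=-c_1(V_3)\equiv c_Y$, and a line bundle with first Chern class $c_X$. Let $V_5=V_3\oplus V_2$, and let $p_1$ be the first Pontryagin class of spacetime.

The anomaly polynomial is $I_6=\frac16{\rm Tr}\,F^3-\frac1{24}p_1{\rm Tr}\,F$, where $F$ is the field strength divided by $2\pi$. The terms without $c_X$ cancel, as in the MSSM. By the first two equalities of Eq.~(\ref{gs}), the gauge terms linear in $c_X$ combine into $bn\,c_X\,{\rm ch}_2(V_5)=-bn\,c_X\,c_2(V_5)$. The gravitational condition gives $bn=k\delta$. Thus
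\begin{align}
I_6&=-k\delta\,c_Xc_2(V_5)+\tfrac12({\rm Tr}\,Yq^2)\,c_X^2c_Y+\tfrac16({\rm Tr}\,q^3)\,c_X^3-\tfrac1{24}({\rm Tr}\,q)\,c_Xp_1\nonumber\\
&=\delta\,c_X\,I_4,\\
I_4&=-k\,c_2(V_5)+\kappa_{XY}\,c_Xc_Y+\tfrac12\kappa_{XX}\,c_X^2-\tfrac12p_1 .
\end{align}
The anomaly is cancelled by a coupling $\int\theta\,I_4$, where $\theta$ shifts by $\delta$ times the gauge parameter. In this normalization, with the level $k$ multiplying the instanton number, the universal axion has the period $2\pi$ \cite{sw}. So $e^{i\theta}$ is a representation of the gauge group if and only if $\delta$ is an integer. The coupling is periodic if and only if $\int I_4$ is an integer for every background on every closed spin four-manifold.

On such a manifold $\int c_2$ and $\int c_Xc_Y$ are integers, $\int c_X^2$ is even, and $\int p_1$ is a multiple of 48. Integer $\kappa_{XY}$ and $\kappa_{XX}$ are therefore sufficient. For necessity take $S^2\times S^2$, which has $p_1=0$, and let $\omega_1,\omega_2$ be the unit fluxes on the two spheres. A trivial $V_5$ and $c_X=\omega_1+\omega_2$ give $\int I_4=\kappa_{XX}$. Next take $c_X=\omega_1$, $V_2=\mathcal L\oplus1$ and $V_3=\mathcal L^{-1}\oplus1\oplus1$, with $c_1(\mathcal L)=\omega_2$. Then $c_2(V_5)=0$ and $\int I_4=\kappa_{XY}$. This establishes Eq.~(\ref{integral}).

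The cubic condition can be checked independently. The axion is neutral under the subgroup $\Z_\delta$ and cannot cancel its anomaly. By Ref.~\cite{hsieh} this anomaly vanishes if and only if
\begin{equation}
(\delta^2+3\delta+2)\,{\rm Tr}\,q^3\equiv0\pmod{6\delta},\qquad2\,{\rm Tr}\,q\equiv0\pmod\delta .
\end{equation}
We used the cubic condition for $\delta=14$, $50$, $18$ and $54$. The first congruence then says that ${\rm Tr}\,q^3$ is divisible by $7$, $25$, $27$ and $81$, respectively. As ${\rm Tr}\,q^3$ is a multiple of 6, this is in each case equivalent to $\kappa_{XX}\in\Z$.

\section{\label{appfit}Explicit $\boldsymbol{\mathcal O(1)}$ Coefficients}

We start from the measured couplings in a canonical basis and transform to a basis in which every allowed coefficient is non-zero. The data are then reproduced by construction, and only the size of the coefficients has to be checked. We neglect the running above the unification scale and that of the neutrino mass matrix.

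In the canonical basis take $G^{(U)}$ and $G^{(E)}$ diagonal, and $G^{(D)}=V_{CKM}^*\,{\rm diag}(y_d,y_s,y_b)$. Let $\hat g_{ij}$ be an entry divided by its power of $\eps$. For $G^{(U)}$ and $G^{(E)}$ these numbers are in Table~\ref{reduced}. For $G^{(D)}$ they are, with $\varphi\approx56^\circ$,
\begin{equation}
\mbox{R:}\ \begin{pmatrix}0.25&1.13&0.20e^{i\varphi}\\-0.01&0.90&0.40\\0.00&0.00&0.37\end{pmatrix},\qquad
\mbox{P:}\ \begin{pmatrix}0.14&0.64&0.11e^{i\varphi}\\-0.01&0.56&0.24\\0.00&0.00&0.25\end{pmatrix}.
\end{equation}
For the neutrinos we use $m_2=8.65$~meV, $m_3=50.1$~meV, $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.470$, $\sin^2\theta_{13}=0.0222$ and a Dirac phase of $180^\circ$, all compatible with Ref.~\cite{nufit}. With a choice of signs, the last two columns of the mixing matrix are
\begin{equation}
U_{i2}=(0.549,\,-0.662,\,0.510),\qquad U_{i3}=(0.149,\,0.678,\,0.720).
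\end{equation}
Take the Majorana matrix $-\Mg\,{\rm diag}(\eps^{\nu_I})$ and, with $m_0$ from Eq.~(\ref{m0}),
\begin{equation}
\hat g^{(N)}_{i1}=\sqrt{\frac{m_2}{m_0}}\,\frac{U_{i2}}{\eps^{a_i}},\qquad
\hat g^{(N)}_{i2}=\sqrt{\frac{m_3}{m_0}}\,\frac{U_{i3}}{\eps^{a_i}},\qquad
\hat g^{(N)}_{i3}=0 .
\end{equation}
The seesaw formula then gives $m_2U_{i2}U_{j2}+m_3U_{i3}U_{j3}$, as required.

For each species, with charges $X_1\geq X_2\geq X_3$, now substitute
\begin{equation}
\phi^i_{\rm can}=\eta_i\sum_{l\leq i}\eps^{X_l-X_i}\,\phi^l,\qquad \HD_{\rm can}=\varrho\,\HD .
\end{equation}
This preserves the FN powers of the superpotential and of the K\"ahler metric, and the metric stays positive. The new coefficients are exactly
\begin{equation}\label{partial}
g_{lm}=\sum_{i\geq l,\ j\geq m}\eta_i\,\eta'_j\,\hat g_{ij},\qquad
h_{lm}=\sum_{i\geq m}\eta_i^2\,\eps^{2(X_m-X_i)}\quad(l\leq m),
\end{equation}
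where $\eta$ and $\eta'$ belong to the two species in the coupling. The matrices $g^{(D)}$ and $g^{(E)}$ get an additional factor $\varrho$, and $\HD$ gets the K\"ahler coefficient $\varrho^2$. We choose
\begin{equation}
\eta=(1,1,1)\ \mbox{for}\ Q,\ov U,\qquad(1,\tfrac12,1)\ \mbox{for}\ L,\qquad(-1,1,1)\ \mbox{for}\ \ov D,\ov E,\ov N,
\end{equation}
with $\varrho=1$ in Model~R and $\varrho=\frac32$ in Model~P. All K\"ahler coefficients then lie between 1 and 2.25.

If $\hat g$ is diagonal, $g_{lm}$ depends only on $\max(l,m)$. For $\max(l,m)=1,2,3$ the Majorana coefficients are $-3,-2,-1$, and
\begin{equation}
\begin{aligned}
\mbox{R:}\quad&g^{(U)}=2.9,\ 0.69,\ 0.51,&\qquad&g^{(E)}=-2.1,\ 0.88,\ 0.51,\\
\mbox{P:}\quad&g^{(U)}=2.3,\ 1.2,\ 0.48,&&g^{(E)}=1.9,\ 2.4,\ 0.52 .
\end{aligned}
\end{equation}
The remaining matrices are
\begin{align}
\mbox{R:}\quad&|g^{(D)}|=\begin{pmatrix}2.7&2.9&0.89\\1.7&1.7&0.77\\0.37&0.37&0.37\end{pmatrix},&
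g^{(N)}&=\begin{pmatrix}0.52&1.7&0\\0.92&0.99&0\\0.48&0.67&0\end{pmatrix},\\
\mbox{P:}\quad&|g^{(D)}|=\begin{pmatrix}2.4&2.6&0.85\\1.6&1.6&0.74\\0.38&0.38&0.38\end{pmatrix},&
g^{(N)}&=\begin{pmatrix}0.69&2.1&0\\1.1&1.2&0\\0.59&0.84&0\end{pmatrix}.
\end{align}
The vanishing column is the one required by holomorphy. Every other coefficient satisfies Eq.~(\ref{window}).

\end{document}
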